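\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{rem}{Remark}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\P{\mathbb P}
\def\T{{\sf T}}\def\p{{\sf p}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\begin{center}
{\LARGE\bf General Hodge cycles of Fermat varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article we prove Movasati's conjecture that the Fermat variety of even dimension $n$ and degree $d\geq 2+\frac4n$ has a general Hodge cycle. This is a Hodge cycle for which the infinitesimal variation of Hodge structures has maximal rank. We show that a generic integral combination of linear cycles has this property. For $(n-2)(d-2)\geq 8$ its Hodge locus is a reduced isolated point of the moduli space. If $n\geq4$ and $d\geq 6$ is divisible by $4$ or by $6$, we also find infinitely many non-isomorphic smooth hypersurfaces carrying such a rigid algebraic cycle. This includes sextic fourfolds.
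\end{abstract}

\section{Introduction}

Fix an even number $n\geq2$, an integer $d\geq 2+\frac4n$, and the Fermat variety
$$
X^d_n\subset\P^{n+1}:\quad f_0:=x_0^d+x_1^d+\cdots+x_{n+1}^d=0 .
$$
Throughout the text we write
$$
m:=\tfrac n2+1,\qquad e:=d-2,\qquad \sigma:=me,\qquad r:=\min\{d,\sigma-d\}.
$$
A partition $\pi$ of $\{0,\ldots,n+1\}$ into couples $(k_1,k_1'),\ldots,(k_m,k_m')$ and numbers $\zeta_1,\ldots,\zeta_m$ with $\zeta_l^d=-1$ determine a linear cycle
\begin{equation}\label{linear}
\P_{\pi,\zeta}\subset X^d_n:\quad x_{k_l}=\zeta_l\,x_{k'_l},\quad l=1,\ldots,m .
\end{equation}
Let $X=\{f=0\}\subset\P^{n+1}$ be any smooth hypersurface of degree $d$, with Jacobian ideal $J$, and let $\Omega:=\sum_k(-1)^kx_k\widehat{dx_k}$. The periods of a Hodge cycle $\delta\in H_n(X,\Q)$ give a pairing
\begin{equation}\label{pairing}
(\C[x]/J)_d\times(\C[x]/J)_{\sigma-d}\to\C,\qquad
(P,Q)\mapsto\int_\delta\Res\Big(\frac{PQ\,\Omega}{f^m}\Big).
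\end{equation}
Its rank is the codimension of the Zariski tangent space of the Hodge locus $V_\delta$, see \S\ref{ivhs}. Following Movasati \cite[\S5]{Mo}, we call $\delta$ \emph{general} if this rank is maximal. He conjectured there that $X^d_n$ always has a general Hodge cycle. We prove this conjecture.

\begin{theo}\label{main}
For all even $n\geq2$ and $d\geq 2+\frac4n$, the class
$$
\delta=\sum n_{\pi,\zeta}\,[\P_{\pi,\zeta}]\in H_n(X^d_n,\Z)
$$
is a general Hodge cycle for every integer vector $(n_{\pi,\zeta})$ outside the zero set of a non-zero polynomial. For such a $\delta$, the Hodge locus $V_\delta$ is smooth and reduced, and:
\begin{enumerate}
\item if $(n-2)(d-2)\geq8$, it is the germ of the ${\rm GL}(n+2,\C)$-orbit of $f_0$;
\item otherwise its codimension is the Hodge number $h^{\frac n2+1,\frac n2-1}(X^d_n)$.
\end{enumerate}
\end{theo}

The coefficients can be taken positive. In the first case we thus obtain an effective cycle whose class does not remain Hodge along any non-trivial deformation of $X^d_n$, even to first order. The second case consists of the surfaces and $(n,d)=(4,3),(4,4),(4,5),(6,3),(8,3)$. For surfaces it says that the Fermat surface of any degree $d\geq4$ lies on a general component of the Noether--Lefschetz locus, in the sense of \cite{CHM}.

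In the range $(n-2)(d-2)\geq 8$ only countably many hypersurfaces, up to isomorphism, can have a general Hodge cycle. One may ask whether their number is finite. A refinement of our construction gives:

\begin{theo}\label{infinite}
Let $n\geq4$ be even and let $d\geq6$ be divisible by $4$ or by $6$. For $\lambda$ in a subset of $\C\setminus\{\pm2\}$ which is dense in the usual topology, the smooth hypersurface
$$
X_\lambda:\quad f_\lambda:=x_0^d+\cdots+x_{n+1}^d+\lambda(x_0x_1)^{\frac d2}=0
$$
has an algebraic cycle whose class $\delta$ is general. The Hodge locus $V_\delta$ is then the reduced germ of the orbit of $f_\lambda$. These hypersurfaces form infinitely many isomorphism classes.
\end{theo}

The conjecture is verified by computer in \cite{Mo} for Fermat surfaces of small degree and for Fermat fourfolds of degree $3\leq d\leq6$. In particular, Theorem \ref{main} for the sextic fourfold is \cite[Theorem 10]{Mo}. Our proof does not use a computer. It is short for $n=2$ and for $d\leq 4$, and the real content is in the range $n\geq4$, $d\geq5$. There the linear cycles span only a part of the cohomology of type $(\frac n2,\frac n2)$, and no single partition $\pi$ suffices.

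On the sextic fourfold, general Hodge cycles appear as fluxes which stabilize all complex structure moduli, see \cite{BV,BFLV}. Those articles look for cycles of small self-intersection, a question which we do not address.

The dense set in Theorem \ref{infinite} comes from a piece of K3 type in the cohomology of a symmetric subfamily. Voisin \cite{Vo91} used this kind of mechanism to produce infinitely many special components of the Noether--Lefschetz locus. Grimm and van de Heisteeg \cite{GH} used it to find flux vacua which are dense in a symmetric locus of another family of Calabi--Yau fourfolds. Our contribution is to make one algebraic cycle obstruct all the deformations of the hypersurface. There is no conflict with the finiteness conjectures of Baldi, Klingler and Ullmo \cite{BKU}, since every $X_\lambda$ lies in the locus of hypersurfaces containing a $\P^{\frac n2}$. For other degrees, for instance prime degrees, we do not know whether infinitely many such rigid examples exist.

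We use three tools: 1. the infinitesimal variation of Hodge structures (IVHS) of hypersurfaces \cite{Gr,CGGH}; 2. the formula of Movasati and Villaflor \cite{MV} for the periods of \eqref{linear}, which turns Theorem \ref{main} into a problem on matrices with prescribed zeros; 3. for Theorem \ref{infinite}, joins of curves with linear spaces, as in \cite{Ran,DV}. The matrix problem is solved in \S\ref{rank} and \S\ref{sextic}.

\section{IVHS and Hodge loci}\label{ivhs}

Let $\T\subset\C[x]_d$ be the set of equations of smooth hypersurfaces, let $f\in\T$ and $X=\{f=0\}$. By Griffiths \cite{Gr}, the residues of the forms $Q\Omega/f^k$ with $\deg Q=kd-n-2$ make up the primitive part of $F^{n+1-k}H^n(X)$. The corresponding graded piece is $(\C[x]/J)_{kd-n-2}$.

A cycle $\delta\in H_n(X,\Q)$ is a Hodge cycle if it annihilates $F^m$. Let $\delta_t$ be its parallel transport. The Hodge locus $V_\delta\subset(\T,f)$ is the analytic space defined by the integrals over $\delta_t$ of a local frame of $F^m$.

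If $Q$ has degree $\sigma-d$, the derivative of $\int_{\delta_t}\Res(Q\Omega/f_t^{m-1})$ in the direction $P\in\C[x]_d$ is $1-m$ times \eqref{pairing}. For forms of lower pole order this derivative is zero. Hence the Zariski tangent space of $V_\delta$ is the preimage in $\C[x]_d$ of the left kernel of \eqref{pairing}, see \cite{CGGH} and \cite[\S5.3]{Vo03}.

The dimension of $(\C[x]/J)_N$ is the number of elements of
$$
I_N:=\{i\in\Z^{n+2}\mid 0\leq i_k\leq e,\ i_0+\cdots+i_{n+1}=N\}.
$$
This number is non-decreasing for $N\leq\sigma$. So $\delta$ is general if and only if \eqref{pairing} has rank $\#I_r$. The following consequence is observed in \cite{Mo}.

\begin{lemm}\label{locus}
Let $\delta$ be a general Hodge cycle of $X$. If $(n-2)(d-2)\geq8$, then $V_\delta$ is the reduced germ of the orbit of $f$. Otherwise $V_\delta$ is smooth of codimension $\#I_{\sigma-d}=h^{m,m-2}(X)$.
\end{lemm}

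\begin{proof}
The inequality is equivalent to $\sigma\geq2d$. If it holds, the tangent space of $V_\delta$ is $J_d$, which is the tangent space of the orbit. The germ of the orbit is smooth and contained in $V_\delta$, so the two coincide. If $\sigma<2d$, then $F^{m+1}=0$, and $V_\delta$ is defined by $\#I_{\sigma-d}$ functions with independent differentials.
\end{proof}

\section{The span of linear cycles}\label{span}

For the Fermat variety put $R:=\C[x]/(x_0^{d-1},\ldots,x_{n+1}^{d-1})$ and
$$
\omega_i:=\Res\Big(\frac{x^i\Omega}{f_0^k}\Big),\qquad i\in I_{kd-n-2}.
$$
The \emph{period vector} of a complex combination $\delta$ of Hodge cycles is $\p=(\int_\delta\omega_u)_{u\in I_\sigma}$. We regard any $\p\in\C^{I_\sigma}$ as the linear form $x^u\mapsto\p_u$ on $R_\sigma$, and define
$$
B_\p:R_r\times R_{\sigma-r}\to\C,\qquad B_\p(P,Q):=\p(PQ).
$$
Its matrix is $[\p_{i+j}]$, with rows $i\in I_r$ and columns $j\in I_{\sigma-r}$, where $\p_u:=0$ for $u\notin I_\sigma$. If $\p$ is a period vector, this is \eqref{pairing} or its transpose. We denote the unit vectors of $\C^{I_\sigma}$ by $[u]$.

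\begin{theo}[Movasati--Villaflor, {\cite[Theorem 1]{MV}}]\label{periods}
There is a constant $c_\pi\neq0$, depending only on $n,d,\pi$, such that for $u\in I_\sigma$
$$
\int_{\P_{\pi,\zeta}}\omega_u=
\begin{cases}
c_\pi\prod_{l=1}^m\zeta_l^{\,u_{k_l}+1}&\text{if }u_{k_l}+u_{k'_l}=e\text{ for all }l,\\
0&\text{otherwise.}
\end{cases}
$$
\end{theo}

We call $u\in I_\sigma$ \emph{balanced} if the first case occurs for some $\pi$. Equivalently, for each $t$ the numbers $t$ and $e-t$ occur equally often in $u$. For such $u$ and $\pi$ we form the classical eigencycle (see \cite{Ran,AS})
\begin{equation}\label{eigen}
\delta_u:=\frac1{c_\pi d^m}\sum_\zeta\Big(\prod_{l=1}^m\zeta_l^{-u_{k_l}-1}\Big)[\P_{\pi,\zeta}].
\end{equation}
Since $\sum_{\zeta^d=-1}\zeta^t=0$ for $0<|t|<d$, Theorem \ref{periods} gives:

\begin{lemm}\label{unit}
The cycle $\delta_u$ has degree zero and period vector $[u]$.
\end{lemm}

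\section{A rank problem}\label{rank}

When $d$ is even we write $s:=\frac d2$ and $h:=\frac e2=s-1$. In this case we call a balanced $u$ \emph{stable} if
\begin{equation}\label{stable}
u_0+u_1=e\quad\text{or}\quad h\in\{u_0,u_1\}\quad\text{or}\quad|u_0-u_1|=s .
\end{equation}
This notion and the second part of the next proposition are needed only for Theorem \ref{infinite}.

\begin{prop}\label{key}
\begin{enumerate}
\item There is a vector $\p$, supported on balanced exponents, with $\rank B_\p=\#I_r$.
\item Let $n\geq4$, let $d\geq6$ be even and let $1\leq q\leq h$, with $q=1$ if $d=6$. Then $\p$ can be chosen so that its support consists of stable exponents and one more balanced exponent $u^*$, which satisfies
\begin{equation}\label{ustar}
u^*_0,u^*_1\geq s,\qquad u^*_0+1\equiv u^*_1+1\equiv s\pmod q .
\end{equation}
\end{enumerate}
\end{prop}

We group the variables into $m$ \emph{slots} $(y_l,z_l):=(x_{2l-2},x_{2l-1})$ and write exponents as $(u_0,u_1\,|\,u_2,u_3\,|\cdots)$. The \emph{type} of a monomial is the vector $a\in\Z^m$ of its degrees in the slots. A type is \emph{good} if all $a_l\leq e$, and \emph{bad} otherwise. The space $R_a$ spanned by the monomials of a good type $a$ is a space of polynomials without relations, and $\dim R_a=\prod(a_l+1)$. We put $\bar a:=(e-a_1,\ldots,e-a_m)$. Every exponent of type $(e,\ldots,e)$ is balanced, and it is stable if $d$ is even.

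We need three lemmas, of which the first two are standard.

\begin{lemm}\label{perturb}
Let $B,B'$ be pairings between two finite dimensional spaces, and let $K,K'$ be the left and right kernels of $B$. For small $\varepsilon\neq0$,
$$
\rank(B+\varepsilon B')\geq\rank B+\rank(B'|_{K\times K'}).
$$
\end{lemm}

\begin{proof}
In suitable bases, $B+\varepsilon B'$ has a square submatrix
$\left(\begin{smallmatrix}1+O(\varepsilon)&O(\varepsilon)\\O(\varepsilon)&\varepsilon\cdot1\end{smallmatrix}\right)$
of the required size. Divide the lower rows by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\begin{lemm}\label{points}
Let $a$ be a good type and $U\subset R_{\bar a}$ a subspace. For a generic $\p$ supported on the type $(e,\ldots,e)$, the pairing $\p(PQ)$ on $R_a\times U$ has rank $k:=\min\{\dim R_a,\dim U\}$.
\end{lemm}

\begin{proof}
Evaluation at $k$ generic points $\xi_1,\ldots,\xi_k\in\C^{n+2}$ maps both $R_a$ and $U$ onto $\C^k$. So the linear form $F\mapsto\sum F(\xi_j)$ on $R_{(e,\ldots,e)}$ gives rank $k$. The condition is Zariski open.
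\end{proof}

\begin{lemm}\label{count}
Assume that $m=2$, or that $m\geq3$, $d\geq5$ and $(m,d)\neq(3,6)$. Then $\dim R_a<\dim R_{\bar a}$ for every good type $a$ of total degree $r$.
\end{lemm}

\begin{proof}
Put $\phi(t):=\frac{t+1}{e+1-t}$. We must show that $\prod\phi(a_l)<1$. The function $\phi$ is increasing on $[0,e]$ and $\phi(t)\phi(e-t)=1$. So $t+t'\leq e$ implies $\phi(t)\phi(t')\leq1$, with equality only for $t+t'=e$. We may assume $a_1\geq\cdots\geq a_m$.

If $m=2$, then $a_1+a_2=r=e-2$ and we are done.

If $m\geq4$, then $r=e+2$. We have $a_1+a_m\leq e$, because either $a_m=0$ or $a_2+a_3\geq2$. Also $a_2+a_3\leq\lfloor\frac23(e+2)\rfloor\leq e$, and hence $a_l\leq\frac e2$ for $l\geq3$. So the product is at most $1$. Equality would give $e+2=\frac{me}2\geq2e$, which is false.

If $(m,d)=(3,5)$, then $r=4$. The types $(3,1,0)$, $(2,2,0)$, $(2,1,1)$ give $8<12$, $9<16$, $12<18$.

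Finally let $m=3$ and $e\geq5$, so that $r=e+2$.
\begin{itemize}
\item If $a_3\geq2$, then $a_1+a_2\leq e$ and $a_3\leq\frac{e+2}3<\frac e2$.
\item If $a_3=1$, the product is $\big(1+\frac{e+2}{a_1a_2}\big)\frac2e\leq\frac{4(e+1)}{e^2}<1$.
\item If $a_3=0$, then $a_1\geq4$ and $a_2\geq2$. The product is
$\frac{a_1+1}{a_1-1}\cdot\frac{a_2+1}{a_2-1}\cdot\frac1{e+1}\leq\frac56$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $(n,d)\neq(4,6)$]
For $d=3,4$ every element of $I_\sigma$ is balanced. The ring $R$ is the cohomology ring of $(\P^e)^{n+2}$. By the hard Lefschetz theorem, multiplication by $(\sum x_k)^\sigma$ is injective on $R_r$, as $2r\leq\sigma$; see \cite{St}. We let $\p(F)$ be the coefficient of $\prod x_k^e$ in $(\sum x_k)^\sigma F$, and conclude by Poincar\'e duality.

For $m=2$ all rows have good type. A vector supported on the type $(e,e)$ pairs $R_a$ only with $R_{\bar a}$, so Lemmas \ref{points} and \ref{count} give the result.

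From now on $m\geq3$ and $d\geq5$. If $d$ is even, we set aside $m$ rows and $m$ columns, which we call \emph{special}. (For the first part of the proposition, take $q=1$.) The special row $i^l$ is the exponent of $(y_lz_l)^s$. Put $q_1:=q$ and $q_l:=1$ for $l>1$. Put also $2^+:=3$ and $l^+:=2$ for $l\neq2$. The special column $j^l$ has the entries
$$
(q_l-1,q_l-1)\text{ in slot }l,\qquad(h-q_l,h-q_l)\text{ in slot }l^+,\qquad(h,h)\text{ in the other slots}.
$$
The types of the $j^l$ are good. They are distinct, because only $j^1$ has degree less than $e$ in the first slot, and for $l>1$ the only slot in which $j^l$ has degree zero is $l$. If $d$ is odd, nothing is special. In the first two steps we delete the special columns from all matrices.

\medskip\noindent\emph{Step 1: good rows.}
Let $\p^1$ be a generic vector supported on the type $(e,\ldots,e)$. It pairs a good $R_a$ only with $R_{\bar a}$, and it vanishes on all bad rows and all bad columns. At most one column of each type has been deleted. By Lemmas \ref{points} and \ref{count}, the good rows of $B_{\p^1}$ are independent.

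\medskip\noindent\emph{Step 2: bad rows which are not special.}
We construct $\p^2$ such that these rows of $B_{\p^2}$, restricted to the bad columns, are independent.

Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $\Z^m$. Since $r\leq e+2$, a bad type $a$ of degree $r$ has exactly one slot $l$ with $a_l>e$, which we call \emph{heavy}. Either $a=r\epsilon_l$, and we say that $a$ is \emph{pure}, or $r=d$ and $a=(e+1)\epsilon_l+\epsilon_c$ with $c\neq l$, and we say that $a$ is \emph{mixed}. For $(m,d)=(3,5)$ all bad types are pure.

To each bad $a$ we attach a slot $l'\neq l$ and a balanced exponent $u(a)$. In the table, slot $l$ is written first, then slot $l'$, and then the other slots in increasing order.
$$
\begin{array}{c|l|l|l}
&\text{case}&u(a)&\beta\\ \hline
{\rm I}&m\geq4&(e,\beta\,|\,e,\beta\,|\,0,e-\beta\,|\,0,e-\beta\,|&e\ \ (d\text{ odd})\\
&&\qquad\beta,e-\beta\,|\cdots|\,\beta,e-\beta)&h\ \ (d\text{ even})\\ \hline
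{\rm II}&m=3,\ d\text{ odd}&(e,\beta\,|\,e,e-\beta\,|\,0,0)&\frac{e+1}2\\ \hline
{\rm III}&m=3,\ d\text{ even, not case IV}&(e,h\,|\,e,h\,|\,0,0)&h\\ \hline
{\rm IV}&m=3,\ d\text{ even},&(e,h\,|\,e-2,h\,|\,2,0)&h\\
&a\text{ mixed},\ \{l,c\}=\{2,3\}&&
\end{array}
$$
In case IV we take $l':=1$. In the other cases we take $l':=c$ if $a$ is mixed. If $a$ is pure we take any $l'\neq l$ with $1\in\{l,l'\}$.

Note that $\beta\geq2$, and that $h\geq3$ in cases III and IV. For even $d$ the first slot of $u(a)$ contains $h$. So $u(a)$ is stable, and it remains so if we exchange the two entries of some slots.

Let $v(a)$ be the type of $u(a)$, let $b(a):=v(a)-a$, and let $V$ be the set of all $v(a)$. The entry of $b(a)$ in slot $l'$ is at least $e+\beta-1$ in cases I and III, and it is $3h-2$ in case IV. In case II it is at least $2e-\beta-1$ if $d\geq7$, and it is $4$ if $d=5$. All these numbers exceed $e$, so $b(a)$ is a bad type.

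\smallskip
\emph{Diagonal blocks.} Let $i$ be a non-special row of type $a$. Its smaller entry in slot $l$ is at most $\beta$. We define a variant $u^i$ of $u(a)$ by two rules:
\begin{itemize}
\item if the exponent of $z_l$ in $x^i$ exceeds that of $y_l$, exchange the two entries of slot $l$ and also the two entries of slot $l'$;
\item in case IV, if $z_c$ divides $x^i$, exchange the two entries of slot $c$.
\end{itemize}
Then $x^i$ divides $x^{u^i}$, and $j(i):=u^i-i$ is a column of type $b(a)$.

Suppose that $i'$ also has type $a$ and that $u:=i'+j(i)$ is one of these variants of $u(a)$. Outside slot $l$, the vector $u-u^i=i'-i$ is zero, except for entries $0,\pm1$ in slot $c$ if $a$ is mixed. We claim that $u=u^i$. In case I with $d$ odd there is only one variant. In case I with $d$ even, and in cases II and III, the two entries of slot $l'$ differ by at least $2$. In case IV we have $l'\neq c$, the entries of slot $l'$ are distinct, and those of slot $c$ differ by $2$. This proves the claim, and so $i'=i$.

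Therefore, if $\p$ is the sum of the $[u]$ over the distinct variants, the square matrix $[\p_{i'+j(i)}]$, indexed by the non-special rows of type $a$, is the identity.

\smallskip
\emph{Off-diagonal blocks.} Suppose that $a'\neq a$ are bad types of degree $r$ and $v':=a'+b(a)\in V$. Then $a'-a=v'-v(a)$. If $a$ and $a'$ have the same heavy slot, the entries of $a'-a$ are $0,\pm1$. Otherwise the entry at the heavy slot of $a'$ is at least $e$. In both cases all entries have absolute value at most $e+2$.

In case I the entries of $v'-v(a)$ lie in $\{0,\pm\beta,\pm2\beta\}$. So $a'$ has a heavy slot $k\neq l$ and $a'_k-a_k=e$. This forces $a_k=1$, that is, $k=l'$. But $v'_{l'}\leq e+\beta=v(a)_{l'}$. So no such $a,a'$ exist.

In case II the entries of $b(a)$ in the slots $l$ and $l'$ are positive. So $v'$ is obtained from $v(a)$ by exchanging these two entries, and $a'=a-\epsilon_l+\epsilon_{l'}$. Thus $a$ is pure and $a'$ is mixed.

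In cases III and IV we have
$$
V=\{(3h,3h,0),\ (3h,0,3h),\ (3h-2,3h,2),\ (3h-2,2,3h)\}.
$$
The difference of two distinct elements has maximum norm $2<e$ or $3h>e+2$, unless they are the last two. So $a$ is in case IV and $a'_c=3h-1\geq d$. Thus $a$ is mixed and $a'$ is pure.

\smallskip
Now let $\p^2$ be a generic vector supported on all the variants of all the $u(a)$. Consider the square matrix $[\p^2_{i'+j(i)}]$, where $i'$ and $i$ run through the non-special bad rows. We have shown that it is block triangular with respect to the types, and that the determinant of each diagonal block is a non-zero polynomial in $\p^2$. So it is invertible.

By Lemma \ref{perturb}, for $\p^3:=\p^1+\varepsilon\p^2$ the rank of $B_{\p^3}$ is at least the number of non-special rows. For odd $d$ this completes the proof.

\medskip\noindent\emph{Step 3: special rows.}
Let $d$ be even. Every exponent in the support of $\p^3$ is stable and has an entry $\leq h$ in each slot. So the special rows of $B_{\p^3}$ vanish, also on the special columns. By Step 2, the other rows are independent on the non-special columns.

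The exponent $i^l+j^l$ has the entries $(h+q_l,h+q_l)$ in slot $l$, $(h-q_l,h-q_l)$ in slot $l^+$, and $(h,h)$ elsewhere. It is balanced, and it is stable for $l>1$. The exponent $u^*:=i^1+j^1$ satisfies \eqref{ustar}. Put
$$
\p:=\p^3+\varepsilon'\sum_{l=1}^m[i^l+j^l].
$$
The row $i^l$ of $B_\p$ has a single non-zero entry, which lies in the column $j^l$. For small $\varepsilon'\neq0$ the other rows remain independent on the non-special columns. Hence all rows are independent.
\end{proof}

\begin{rem}\rm
The proposition does not extend to all degrees up to $\frac\sigma2$. The monomial $x_0^ex_1\cdots x_{n+1}$ divides no balanced monomial. So if $2(d+n-1)\leq\sigma$, no combination of linear cycles gives a pairing of maximal rank on $R_{d+n-1}\times R_{\sigma-d-n+1}$.
\end{rem}

\section{The sextic fourfold}\label{sextic}

We now prove Proposition \ref{key} for $(n,d)=(4,6)$. Here $m=3$, $e=4$, $s=3$, $h=2$, and $B_\p$ is a symmetric form on $R_6$.

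Up to permutation, the good types are $(4,2,0)$, $(3,2,1)$, $(2,2,2)$, $(4,1,1)$ and $(0,3,3)$. For the first three we have $\dim R_a=\dim R_{\bar a}$. The last two are complementary, of dimensions $20$ and $16$. By Lemma \ref{points}, for a generic $\p$ supported on the type $(4,4,4)$, the kernel of $B_\p$ is
\begin{equation}\label{kernel}
D\oplus A\oplus N_1(\p)\oplus N_2(\p)\oplus N_3(\p).
\end{equation}
Here $D$ and $A$ are spanned by the monomials whose type is a permutation of $(5,1,0)$ and of $(6,0,0)$, respectively. The space $N_1(\p)$ is the four dimensional kernel of $R_{(4,1,1)}\to R_{(0,3,3)}^\vee$, and $N_2(\p)\subset R_{(1,4,1)}$ and $N_3(\p)\subset R_{(1,1,4)}$ are defined similarly.

The spaces $N_l(\p)$ vary continuously as long as the three maps have rank $16$. It suffices to find one $\p^0$ with this property, and a vector $\p'$ with the required support such that $B_{\p'}$ is non-degenerate on the space \eqref{kernel} for $\p^0$. Indeed, the same then holds for a generic $\p$ near $\p^0$, and Lemma \ref{perturb} applies.

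\medskip\noindent\emph{Choice of $\p^0$.}
Take binary quartics $g_l(y_l,z_l)$, $l=1,2,3$, each with four distinct roots, such that the three sets of roots are pairwise projectively inequivalent. We also require that $y_l^2z_l^2$ occurs in $g_l$ and that $y_l^4z_l^4$ occurs in $g_l^2$. A generic choice satisfies all this. Let $\xi_l(k)\in\C^2$, $k\in\Z/4$, represent the roots of $g_l$. Let $\p^0$ be the linear form on $R_{(4,4,4)}$ given by the sum of the evaluations at the $16$ points
$$
(\xi_1(k_1),\xi_2(k_2),\xi_3(k_3)),\qquad k_1+k_2+k_3=0 .
$$
Evaluation at these points is bijective on $R_{(0,3,3)}$, since $(k_2,k_3)$ runs through a full grid.

It is also surjective on $R_{(4,1,1)}$. Quartics in the first slot separate the four values of $k_1$. For fixed $k_1$, no non-zero bilinear form in the other two slots vanishes at the four points: an irreducible one would define a projective equivalence between the roots of $g_2$ and $g_3$, and a reducible one vanishes at no more than two of the points.

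So the rank is $16$, and $N_1(\p^0)$ has the basis $g_1ww'$, with $w\in\{y_2,z_2\}$ and $w'\in\{y_3,z_3\}$. The same holds for the other two slots. Put $C:=A\oplus\bigoplus_lN_l(\p^0)$.

\medskip\noindent\emph{Choice of $\p'$.}
Up to permutation, we only use exponents of the types $(5,5,2)$, $(6,6,0)$, $(7,4,1)$ and $(8,2,2)$. Products of elements of $D$ and $C$ have the types $(11,1,0)$, $(7,5,0)$, $(6,5,1)$, $(9,2,1)$ or $(6,4,2)$. So $D$ and $C$ are orthogonal for $B_{\p'}$. It is enough to treat each of them separately and then take a generic combination.

For $D$, take the sum of all $[u]$ such that one slot of $u$ is $(2,0)$ or $(0,2)$, and the other two slots are $(4,1),(3,2)$ or $(1,4),(2,3)$, in either order. These exponents are stable. In the monomial basis of $D$, the resulting form is a permutation matrix.

The space $C$ has dimension $21$. Its basis consists of the twelve elements $g_lww'$ and of
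$$
a_l^+:=y_l^4z_l^2,\qquad a_l^0:=y_l^3z_l^3,\qquad a_l^-:=y_l^2z_l^4,\qquad l=1,2,3.
$$
In each line of the next table we restrict $B_{[u]}$ to the basis elements which have not occurred in earlier lines. We list all the couples among them on which it is non-zero.
$$
\begin{array}{r|l}
u&\text{couples}\\ \hline
(4,2\,|\,4,2\,|\,0,0)&(a_1^+,a_2^+)\\
(2,4\,|\,2,4\,|\,0,0)&(a_1^-,a_2^-)\\
(2,2\,|\,1,0\,|\,4,3)&(a_3^+,g_1y_2z_3),\ (a_3^0,g_1y_2y_3)\\
(2,2\,|\,0,1\,|\,3,4)&(a_3^-,g_1z_2y_3)\\
(2,2\,|\,3,4\,|\,0,1)&(a_2^0,g_1z_2z_3)\\
u^*:=(4,3\,|\,2,2\,|\,1,0)&(a_1^0,g_2y_1y_3)
\end{array}
$$
Seven elements $g_lww'$ with $l\in\{2,3\}$ remain. For each of them take the exponent $u$ of $y_l^4z_l^4w^2w'^2$. The sum of these seven $[u]$ gives a diagonal, non-degenerate form on their span.

Applying Lemma \ref{perturb} to the lines of the table from the bottom to the top, we obtain a combination which is non-degenerate on $C$. All the exponents used are stable except $u^*$, which is balanced and satisfies \eqref{ustar} with $q=1$. This completes the proof of Proposition \ref{key}.\qed

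\section{Proof of Theorem \ref{main}}

Take $\p$ as in Proposition \ref{key}. By Lemma \ref{unit}, it is the period vector of $\sum\p_u\delta_u$, which is a complex combination of linear cycles. The matrix of \eqref{pairing} for $\sum n_{\pi,\zeta}[\P_{\pi,\zeta}]$ depends linearly on the coefficients. So one of its minors of size $\#I_r$ is a non-zero polynomial in the $n_{\pi,\zeta}$. Every integer vector at which this polynomial does not vanish gives a general Hodge cycle. Such vectors exist, even with positive entries, since the positive integer vectors are Zariski dense. The statements on $V_\delta$ follow from Lemma \ref{locus}.\qed

\section{Surfaces, joins and the proof of Theorem \ref{infinite}}

Choose $q\in\{\frac d4,\frac d6\}$ to be an integer, and let $\mathbb K$ be $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$ accordingly. Note that $q$ divides $s$. Let $\Lambda$ be the universal covering of $\C\setminus\{\pm2\}$ with base point $0$. We denote its points again by $\lambda$, and identify the homology groups of the fibers over $\Lambda$ by parallel transport.

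We first study the smooth surfaces
$$
S_\lambda:\quad F_\lambda:=x_0^d+x_1^d+x_2^d+x_3^d+\lambda(x_0x_1)^s=0 .
$$
In the next lemma the notation of \S\ref{span} refers to $n=2$. We call a complex homology class \emph{algebraic} if it is a complex combination of classes of algebraic cycles.

\begin{lemm}\label{surface}
Let $u\in I_{2e}$ be balanced.
\begin{enumerate}
\item If $u$ is stable, then $\delta_u$ is algebraic on $S_\lambda$ for all $\lambda\in\Lambda$.
\item If $u$ satisfies \eqref{ustar}, there is a holomorphic family $\gamma(\lambda)\in H_2(S_\lambda,\C)$ with $\gamma(0)=\delta_u$, such that $\gamma(\lambda)$ is algebraic for $\lambda$ in a dense subset of $\Lambda$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put ${\bf1}:=(1,1,1,1)$ and $w:=(s,s,0,0)$. The forms $\omega_i$ are a basis of the primitive cohomology of $S_0$. The group $\mu_d^4$ acts on them by the distinct characters $i+{\bf1}\in(\Z/d)^4$, none of which has a zero entry. So $\omega_i$ is of pure type $(2,0)$, $(1,1)$ or $(0,2)$, according as $x^i$ has degree $d-4$, $2d-4$ or $3d-4$.

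The kernel $G\subset\mu_d^4$ of the character $w$ acts on every $S_\lambda$. For $\alpha\in(\Z/d)^4$, let $H_\alpha$ be the eigenspace of $G$ with character $\alpha|_G$ in the primitive cohomology. It is flat and compatible with the Hodge decomposition, and its Hodge numbers are constant. At $\lambda=0$ it is spanned by the $\omega_i$ with $i+{\bf1}\equiv\alpha$ or $\alpha+w$.

Let $E_\alpha\subset H_2(S_\lambda,\C)$ be the annihilator of the hyperplane class and of all the other eigenspaces. It is dual to $H_\alpha$, and its Galois conjugates are the $E_{t\alpha}$ with $t\in(\Z/d)^\times$. From now on $\alpha:=u+{\bf1}$. By Lemma \ref{unit}, $\delta_u\in E_\alpha$.

\smallskip
1. Condition \eqref{stable} says that, modulo $d$,
$$
\alpha_0+\alpha_1\equiv0\quad\text{or}\quad s\in\{\alpha_0,\alpha_1\}\quad\text{or}\quad\alpha_0-\alpha_1\equiv s .
$$
That $u$ is balanced means that the entries of $\alpha$ split into two couples with sum zero. Both properties are preserved by multiplication with a unit $t$, since $t$ is odd.

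In the first case $t\alpha+w$ again splits into such couples. In the second case it has a zero entry. In the third case it is a permutation of $t\alpha$. So all the $\omega_i$ in $H_{t\alpha}$ have balanced exponents, and $H_{t\alpha}$ is of type $(1,1)$ for every $\lambda$. The space $\sum_tE_{t\alpha}$ is defined over $\Q$ and annihilates $H^{2,0}(S_\lambda)$. By the Lefschetz $(1,1)$ theorem it consists of algebraic classes.

\smallskip
2. As $u_0+u_1>e$, we have $\{\alpha_2,\alpha_3\}=\{-\alpha_0,-\alpha_1\}$. So all the entries of $\alpha$ are multiples of $q$, and $E_\alpha$ is defined over $\mathbb K$. At $\lambda=0$ the space $H_\alpha$ has the basis $\omega_{u-w},\omega_u$, of types $(2,0)$ and $(1,1)$. For any $\lambda$, its $(2,0)$ part is spanned by $\eta_\lambda:=\Res(x^{u-w}\Omega/F_\lambda)$. The complex conjugate space $H_{-\alpha}$ has no $(2,0)$ part.

Let $\gamma_1,\gamma_2$ be a flat basis of $E_\alpha$ defined over $\mathbb K$, and put
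$$
\tau(\lambda):=\Big[\int_{\gamma_1}\eta_\lambda:\int_{\gamma_2}\eta_\lambda\Big]\in\P^1,\qquad
\gamma(\lambda):=\Big(\int_{\gamma_2}\eta_\lambda\Big)\gamma_1-\Big(\int_{\gamma_1}\eta_\lambda\Big)\gamma_2 .
$$
The class $\gamma(\lambda)$ spans the annihilator of $\eta_\lambda$ in $E_\alpha$. After multiplying it by a constant we have $\gamma(0)=\delta_u$.

The derivative of $\eta_\lambda$ at $0$ is $-\omega_u$, which is independent of $\eta_0$. So $\tau$ is a non-constant holomorphic map, and hence it is open. Since $\P^1(\mathbb K)$ is dense in $\P^1(\C)$, its preimage is dense in $\Lambda$.

For $\lambda$ in this preimage, $\gamma(\lambda)$ is proportional to a class $\gamma$ defined over $\mathbb K$. Both $\gamma\in E_\alpha$ and $\bar\gamma\in E_{-\alpha}$ annihilate $H^{2,0}(S_\lambda)$. Their span is defined over $\Q$, because $\mathbb K$ is imaginary quadratic. We conclude again by the Lefschetz theorem.
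\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Take $\p$ and $u^*$ as in the second part of Proposition \ref{key}. Let $u$ be in the support of $\p$, and let $\pi$ be the partition used in \eqref{eigen}. Choose two couples of $\pi$ whose union contains $0$ and $1$. The restriction of $f_\lambda$ to these four variables defines a copy of $S_\lambda$. The restriction $u'$ of $u$ to them is balanced. It is stable if $u\neq u^*$, and it satisfies \eqref{ustar} if $u=u^*$.

The other $m-2$ couples and a choice $\zeta'$ of $m-2$ roots define a linear space $\Pi_{\zeta'}$ in the Fermat variety of the remaining variables. The span of a point of $S_\lambda$ and $\Pi_{\zeta'}$ is a $\P^{m-2}$ contained in $X_\lambda$. So we have a $\P^{m-2}$-bundle over $S_\lambda$ which maps to $X_\lambda$. Pull-back followed by push-forward gives a linear map
$$
\Phi_{\zeta'}:H_2(S_\lambda,\C)\to H_n(X_\lambda,\C).
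$$
It commutes with parallel transport, and it takes the class of a curve to the class of its join with $\Pi_{\zeta'}$. At $\lambda=0$ each $\P_{\pi,\zeta}$ is the join of a line with some $\Pi_{\zeta'}$. Summing in \eqref{eigen} first over the two roots which belong to the line, we get
$$
\delta_u=\Phi_u(\delta_{u'}),
$$
where $\Phi_u$ is a combination of the $\Phi_{\zeta'}$ with constant coefficients.

Let $\gamma(\lambda)$ be the family which Lemma \ref{surface} attaches to $(u^*)'$, and put
$$
\delta(\lambda):=\p_{u^*}\Phi_{u^*}(\gamma(\lambda))+\sum_{u\neq u^*}\p_u\Phi_u(\delta_{u'})\in H_n(X_\lambda,\C).
$$
This class depends holomorphically on $\lambda\in\Lambda$. It is algebraic for a dense set of $\lambda$, and $\delta(0)$ has period vector $\p$. The matrix
$$
\Big[\int_{\delta(\lambda)}\Res\Big(\frac{x^{i+j}\Omega}{f_\lambda^m}\Big)\Big]_{i\in I_d,\ j\in I_{\sigma-d}}
$$
is holomorphic and equals $[\p_{i+j}]$ at $0$. Here $r=d$, so it has rank $\#I_d$ outside a closed discrete subset of $\Lambda$.

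Thus, for a dense set of $\lambda$, a complex combination of algebraic cycles of $X_\lambda$ gives a pairing \eqref{pairing} of maximal rank. As in the proof of Theorem \ref{main}, so does an integral combination of the same cycles. Lemma \ref{locus} describes its Hodge locus.

It remains to count the isomorphism classes. As $n\geq4$, every isomorphism between two $X_\lambda$ is linear. Suppose that a ${\rm GL}(n+2,\C)$-orbit contained infinitely many $f_\lambda$. Being constructible, it would contain all but finitely many of them. Then $(x_0x_1)^s$ would lie in the Jacobian ideal of $f_\lambda$ for generic $\lambda$. The degree $d$ part of this ideal has constant dimension, so the same would hold for $\lambda=0$. This is false, because $s\leq d-2$. Hence each isomorphism class contains only finitely many $X_\lambda$.
\end{proof}

\end{document}
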